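\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{maintheorem}{Main theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\vv}{\mathbf v}
\newcommand{\bS}{\mathbf S}
\newcommand{\bD}{\mathbf D}
\newcommand{\G}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\thet}{\vartheta}
\newcommand{\thetah}{\hat\vartheta}
\newcommand{\etah}{\hat\eta}
\newcommand{\tmin}{\underline\vartheta}
\newcommand{\tmax}{\overline\vartheta}
\newcommand{\kmin}{\underline\kappa}
\newcommand{\kmax}{\overline\kappa}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[A short proof of the exponential decay]{A short proof of the exponential decay
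for a~generalized Navier--Stokes--Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Navier--Stokes--Fourier system, Lyapunov functional, entropy equality, renormalization}
\subjclass[2020]{35Q30, 35K61, 76E30}

\begin{abstract}
Abbatiello, Bul\'\i\v cek and Kaplick\'y proved that an unforced incompressible power-law
fluid in a vessel with nonuniform wall temperature has an exponentially decaying Lyapunov
functional. We give a short proof of their theorem, for the same weak solutions and the same
functional. It rests on one bounded test function for the entropy equality, chosen so that
its only truncation error vanishes by the definition of a solution. No minimum principle and
no preliminary estimate of the temperature or its gradient is needed. The admissible range
of the exponent in the functional grows from $(1/2,2/3]$ to $[1/3,2/3]$.
\end{abstract}

\maketitle

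\section{The problem and the main result}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain filled with an incompressible heat
conducting fluid. In the absence of body forces, its velocity $\vv$, pressure $\pi$ and
temperature $\thet$ obey
\begin{align}
\partial_t\vv+\diver(\vv\otimes\vv)-\diver\bS&=-\nabla\pi,\qquad \diver\vv=0,\label{momentum}\\
\partial_t\thet+\diver(\thet\vv)-\diver(\kappa(\thet)\nabla\thet)&=\bS:\bD\vv\label{heat}
\end{align}
in $(0,\infty)\times\Omega$, together with
\begin{equation}\label{data}
(\vv,\thet)=(\mathbf 0,\thetah)\ \text{ on }(0,\infty)\times\partial\Omega,\qquad
(\vv,\thet)(0)=(\vv_0,\thet_0)\ \text{ in }\Omega .
\end{equation}
We write $\bD\vv$ for the symmetric part of $\nabla\vv$. The symmetric stress
$\bS=\bS(\thet,\bD\vv)$ and the conductivity $\kappa$ are continuous functions of their
arguments, and
\begin{equation}\label{bounds}
0<\kmin\le\kappa(\thet)\le\kmax,\qquad
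\bS(\thet,\bD):\bD\ge\kmin(\delta+|\bD|)^{p-2}|\bD|^2,
\end{equation}
where $\delta\in(0,1]$ and $p\ge 11/5$. The wall temperature is the trace of a steady
temperature field $\thetah\in W^{1,2}(\Omega)$, that is,
\begin{equation}\label{steady}
0<\tmin\le\thetah\le\tmax,\qquad
\int_\Omega\kappa(\thetah)\nabla\thetah\cdot\nabla\zeta\dd x=0
\quad\text{for all }\zeta\in W^{1,2}_0(\Omega).
\end{equation}
Dividing \eqref{heat} by $\thet$ leads formally to an equality for the entropy $\eta:=\ln\thet$,
\begin{equation}\label{entropy}
\partial_t\eta+\diver(\eta\vv)-\diver(\kappa(\thet)\nabla\eta)
=\frac{\bS:\bD\vv}{\thet}+\kappa(\thet)|\nabla\eta|^2 .
\end{equation}
The \emph{proper} solutions of Definition~\ref{def:proper} are weak solutions built on this
equality. Our subject is the following result of Abbatiello, Bul\'\i\v cek and
Kaplick\'y \cite{ABK}.

\begin{maintheorem}
Assume \eqref{bounds} and \eqref{steady}, and let $R>0$. There are $\lambda>0$ and a function
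$L(\vv,\thet,\thetah)\ge0$, strictly convex in $(\vv,\thet)$ and equal to zero only at
$(\vv,\thet)=(\mathbf 0,\thetah)$, such that
\[
t\mapsto e^{\lambda t}\int_\Omega L(\vv(t),\thet(t),\thetah)\dd x
\]
is nonincreasing on $[0,\infty)$ along every proper solution with
$\|\vv_0\|_2^2+\|\thet_0\|_1\le R$.
\end{maintheorem}

The bound $R$ also appears in the precise statement \cite[Theorem~2.1]{ABK}, and
Appendix~\ref{app} shows why it is needed.

Convergence to the steady state was obtained earlier by Dostal\'\i k, Pr\r u\v sa and
Rajagopal \cite{DPR}, for regular solutions and constant conductivity. Weak solutions
satisfying \eqref{entropy} were constructed in \cite{ABK22}. The functional of \cite{ABK}
contains an exponent $\alpha$, and its thermal part is formally obtained by multiplying
\eqref{heat} by $1-w^{-\alpha}$, where $w=\G(\thet)/\G(\thetah)$ and $\G$ is the primitive of
$\kappa$. This part belongs to the family of relative entropies of Bodineau, Lebowitz, Mouhot
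and Villani \cite{BLMV}, see also \cite{FH}. They observed that the gradient of the steady
state drops out whenever the multiplier is a function of $w$ alone. Two later papers use the
same functional. In \cite{BKW} its balance law is shown to be equivalent to several other
properties of solutions, and \cite{ABK26} treats $p<11/5$ with a different notion of solution.
Both work with $\alpha>1/2$ and with temperatures bounded away from zero.

The difficulty is that \eqref{entropy} admits only bounded test functions, whereas one would
like to use $\thet-\thet w^{-\alpha}$. In \cite{ABK}, $\thet$ is replaced by $\min\{\thet,k\}$
throughout this expression. This breaks the structure of the multiplier on $\{\thet>k\}$ and
leaves remainders in both the conductive and the convective term. Removing them takes a
weighted estimate of $\nabla\thet$ and the restriction $\alpha>1/2$. Two further
renormalizations are carried out beforehand, one for an $L^1$ bound and one for a minimum
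principle.

Our proof differs in two respects. First, we truncate the two summands in different variables
and test with
\begin{equation}\label{test}
z=\min\{\thet,k\}-\frac{\thet}{w}\,\min\{w,k\}^{1-\alpha}.
\end{equation}
Then the multiplier $z/\thet$ is the sum of a function of $\thet$ and an \emph{increasing
function of $w$}. The former produces only the quantity that tends to zero by the definition
of a proper solution. For the latter the cancellation from \cite{BLMV} is exact for each $k$,
and the set $\{w>k\}$ contributes dissipation of the good sign. So the remainders never arise.
Second, we allow $\alpha=1$ in the resulting inequality, and this case is already the $L^1$
bound. (For constant $\kappa$ it concerns the ballistic free energy, which was used for
a~priori bounds in \cite{CF}.) Low temperatures need no attention, since \eqref{test} remains
bounded as $\thet\to0$.

The functional, the averaging in time, the H\"older--Sobolev estimates and the final coupling
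with the kinetic energy follow \cite{ABK}, but no result of that paper is used.
Section~\ref{sec:statement} contains the definitions and the precise theorem, and
Section~\ref{sec:proof} contains the proof.

\section{Precise statement of the result}\label{sec:statement}

The closures of smooth compactly supported solenoidal fields in $W^{1,p}$ and $L^2$ are denoted
by $W^{1,p}_{0,\diver}$ and $L^2_{0,\diver}$, and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$.
We put $\etah:=\ln\thetah$ and $a_+:=\max\{a,0\}$. The positive constants $c$ and $C$ may
change from line to line. They depend only on $\Omega$, $\kmin$, $\kmax$, $\tmin$, $\tmax$,
$\delta$, $p$ and $\alpha$.

\subsection{Proper solutions}
We work in the class introduced in \cite[Definition~2.1]{ABK}. Existence is discussed there
and plays no role below.

\begin{definition}\label{def:proper}
Let $\vv_0\in L^2_{0,\diver}$ and $\thet_0\in L^1(\Omega)$, $\thet_0\ge\tmin$. A pair
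$(\vv,\thet)$ with $\thet>0$ almost everywhere is a \emph{proper solution} if
$(\vv,\thet)(0)=(\vv_0,\thet_0)$ and the following holds for each $T>0$, with $\eta=\ln\thet$.
\begin{itemize}
\item The solution has the regularity
\begin{gather*}
\vv\in C([0,T];L^2_{0,\diver})\cap L^p(0,T;W^{1,p}_{0,\diver}),\qquad
\partial_t\vv\in L^{p'}(0,T;(W^{1,p}_{0,\diver})^*),\\
\bS\in L^{p'}((0,T)\times\Omega),\qquad \thet,\eta\in C([0,T];L^1(\Omega)),\qquad
\eta-\etah\in L^2(0,T;W^{1,2}_0(\Omega)).
\end{gather*}
\item For almost every time and all $\boldsymbol\varphi\in W^{1,p}_{0,\diver}$,
\begin{equation}\label{weak}
\langle\partial_t\vv,\boldsymbol\varphi\rangle
+\int_\Omega(\bS-\vv\otimes\vv):\nabla\boldsymbol\varphi\dd x=0 .
\end{equation}
\item The equality \eqref{entropy}, with initial value $\ln\thet_0$, holds weakly for test
functions in $C_0^\infty((-\infty,T)\times\Omega)$.
\item High temperatures satisfy
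\begin{equation}\label{tail}
\lim_{k\to\infty}k\int_0^T\!\!\int_{\{\thet>k\}}|\nabla\eta|^2\dd x\dd t=0 .
\end{equation}
\end{itemize}
\end{definition}

\subsection{The Lyapunov functional}
For $\alpha\in(0,1]$ and $\beta>0$ let
\begin{gather*}
\G(s):=\int_0^s\kappa(r)\dd r,\qquad
f_\alpha(\thet,\thetah):=\int_{\thetah}^{\thet}
\Big(1-\frac{\G(\thetah)^\alpha}{\G(s)^\alpha}\Big)\dd s,\\
L_\beta(\vv,\thet,\thetah):=\beta|\vv|^2+f_\alpha(\thet,\thetah).
\end{gather*}
This is the function $L_\beta$ of \cite{ABK}. The integrand defining $f_\alpha$ is strictly
increasing and vanishes at $s=\thetah$. Hence $L_\beta$ is strictly convex in $(\vv,\thet)$,
nonnegative, and zero only at $(\mathbf 0,\thetah)$.

\subsection{Result}
Let $\lambda_1>0$ be the largest constant with $\lambda_1\|\vv\|_2^2\le\|\nabla\vv\|_2^2$ on
$W^{1,2}_{0,\diver}$, and set $\mu:=\kmin\,\delta^{p-2}\lambda_1$.

\begin{theorem}\label{thm}
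Assume \eqref{bounds} and \eqref{steady}. Every proper solution satisfies
\begin{equation}\label{decay-v}
\|\vv(\tau)\|_2^2\le e^{-\mu(\tau-\sigma)}\|\vv(\sigma)\|_2^2
\qquad\text{for all }\tau\ge\sigma\ge0 .
\end{equation}
Further, let $\alpha\in[1/3,2/3]$ and $R>0$. There are constants $K=c(1+R)^{-\alpha}$ and
$M=C(1+R)^{1-\alpha}$ such that, whenever
\[
\|\vv_0\|_2^2+\|\thet_0\|_1\le R,\qquad 0<\lambda<\min\{\mu,K\},\qquad
\beta\ge\frac{M\mu}{2(\mu-\lambda)},
\]
every proper solution satisfies, for all $\tau\ge\sigma\ge0$,
\begin{equation}\label{decay-L}
\int_\Omega L_\beta(\vv(\tau),\thet(\tau),\thetah)\dd x\le
e^{-\lambda(\tau-\sigma)}\int_\Omega L_\beta(\vv(\sigma),\thet(\sigma),\thetah)\dd x .
\end{equation}
\end{theorem}

Theorem~2.1 of \cite{ABK} is the case $\delta=1$, $\alpha\in(1/2,2/3]$,
$\beta=2M\mu/(\mu-\lambda)$, with the same dependence of $K$ and $M$ on $R$.

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

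Sections~\ref{sec:pointwise}--\ref{sec:chain} record pointwise bounds, the balance of kinetic
energy and a chain rule. The test function \eqref{test} is used in Section~\ref{sec:key}, and
the theorem is deduced in Section~\ref{sec:end}. We fix a proper solution and write
\begin{gather*}
g:=\G(\thetah),\qquad w:=\G(\thet)/g,\qquad u:=w^{\frac{1-\alpha}2}-1,\\
F_\alpha(t):=\int_\Omega f_\alpha(\thet,\thetah)\dd x,\qquad
N(t):=\int_\Omega(1+w)\dd x,\qquad \cD(t):=\int_\Omega\bS:\bD\vv\dd x .
\end{gather*}

\subsection{Pointwise inequalities}\label{sec:pointwise}
From $\kmin s\le\G(s)\le\kmax s$ we have
\begin{equation}\label{compare}
c\le g\le C,\qquad c\le\thet/w\le C .
\end{equation}
The substitution $r=\G(s)/g$ shows that $c\,\Phi_\alpha(w)\le f_\alpha\le C\,\Phi_\alpha(w)$,
where $\Phi_\alpha(w):=\int_1^w(1-r^{-\alpha})\dd r$. Since
$0\le\Phi_\alpha(w)\le\Phi_1(w)=w-1-\ln w$, each $F_\alpha(t)$ is finite. Moreover,
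\begin{equation}\label{algebra}
w\le C(1+f_1),\qquad f_\alpha\le C(1+w)^\alpha u^2\quad\text{for }\alpha\in(0,1).
\end{equation}
The first bound follows from $\ln w\le w/2$. The second holds because the quotient
$\Phi_\alpha(w)/((1+w)^\alpha u^2)$ is continuous for $w\ne1$ and has finite limits as $w$
tends to $0$, to $1$ (where both terms have a double zero) and to $\infty$.

\subsection{Decay of the velocity}
The choice $\boldsymbol\varphi=\vv$ in \eqref{weak} gives
\begin{equation}\label{kinetic}
\|\vv(\tau)\|_2^2+2\int_\sigma^\tau\cD\dd t=\|\vv(\sigma)\|_2^2 .
\end{equation}
By \eqref{bounds} and Korn's identity $2\|\bD\vv\|_2^2=\|\nabla\vv\|_2^2$, we have
$2\cD\ge\kmin\,\delta^{p-2}\|\nabla\vv\|_2^2$. The Poincar\'e and Sobolev inequalities yield
\begin{equation}\label{korn}
\mu\|\vv\|_2^2\le2\cD,\qquad \|\vv\|_6^2\le C\cD,
\end{equation}
and \eqref{decay-v} follows.

\subsection{Bounded test functions in the entropy equality}\label{sec:chain}
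For almost every time we define a linear form on $W^{1,2}(\Omega)\cap L^\infty(\Omega)$ by
\[
\cB(z):=\int_\Omega(\kappa(\thet)\nabla\eta-\vv)\cdot(\nabla z-z\nabla\eta)\dd x .
\]
We recall two standard facts. The velocity is orthogonal in $L^2$ to gradients of functions in
$W^{1,2}(\Omega)$. If $\psi$ is Lipschitz, $\psi(s,s)=0$ and $y-\etah\in W^{1,2}_0(\Omega)$,
then $\psi(y,\etah)\in W^{1,2}_0(\Omega)$, with gradient bounded by
$\operatorname{Lip}(\psi)(|\nabla y|+|\nabla\etah|)$.

\begin{lemma}\label{lem:chain}
Let $\psi:\R\times[\ln\tmin,\ln\tmax]\to\R$ be bounded and Lipschitz with $\psi(s,s)=0$, and let
$z:=\psi(\eta,\etah)$. Then, for all $\tau\ge\sigma\ge0$,
\begin{equation}\label{chain}
\int_\Omega\int_{\eta(\sigma)}^{\eta(\tau)}\psi(s,\etah)\dd s\dd x+\int_\sigma^\tau\cB(z)\dd t
=\int_\sigma^\tau\!\!\int_\Omega\frac z\thet\,\bS:\bD\vv\dd x\dd t .
\end{equation}
\end{lemma}

\begin{proof}
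Write \eqref{entropy} as $\partial_t\eta-\diver\mathbf a=\rho$, where
\[
\mathbf a:=\kappa(\thet)\nabla\eta,\qquad \rho:=m+(\mathbf a-\vv)\cdot\nabla\eta,\qquad
m:=\bS:\bD\vv/\thet .
\]
We check at the end that $m\in L^1((0,T)\times\Omega)$ for all $T$. Thus $\mathbf a\in L^2$ and
$\rho\in L^1$. Let the subscript $h$ denote the mean over $(t,t+h)$. For all $t$,
\begin{equation}\label{steklov}
\int_\Omega(\zeta\,\partial_t\eta_h+\mathbf a_h\cdot\nabla\zeta)\dd x=\int_\Omega\rho_h\zeta\dd x
\end{equation}
holds for $\zeta\in C_0^\infty(\Omega)$, and by uniformly bounded approximation for
$\zeta\in W^{1,2}_0(\Omega)\cap L^\infty(\Omega)$. Taking $\zeta=z^h:=\psi(\eta_h,\etah)$ and
integrating in time, we get
\begin{equation}\label{steklov2}
\int_\Omega\int_{\eta_h(\sigma)}^{\eta_h(\tau)}\psi(s,\etah)\dd s\dd x
+\int_\sigma^\tau\!\!\int_\Omega\mathbf a_h\cdot\nabla z^h\dd x\dd t
=\int_\sigma^\tau\!\!\int_\Omega\rho_hz^h\dd x\dd t .
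\end{equation}
As $h\to0$, we have $\mathbf a_h\to\mathbf a$ in $L^2$, $\rho_h\to\rho$ in $L^1$, and
$\eta_h(t)\to\eta(t)$ in $L^1(\Omega)$ for every $t$. The functions $z^h$ tend to $z$ in $L^2$
and are bounded in $L^2(\sigma,\tau;W^{1,2}_0)$ and in $L^\infty$, so they converge weakly in
the first space and weakly$^*$ in the second. Passing to the limit and subtracting
$\int_\Omega\vv\cdot\nabla z\dd x=0$ gives \eqref{chain}.

As for $m$, Definition~\ref{def:proper} presupposes its integrability only away from
$\partial\Omega$. But $m\ge0$, so Fatou's lemma still gives \eqref{steklov} with ``$\ge$'' for
nonnegative $\zeta\in W^{1,2}_0\cap L^\infty$, and hence \eqref{steklov2} with ``$\ge$'' for
$\psi(s,\hat s)=\min\{|s-\hat s|,1\}$. The terms without $m$ stay bounded as $h\to0$, so
$m\min\{|\eta-\etah|,1\}$ is integrable, again by Fatou's lemma. Where $|\eta-\etah|<1$, we
have $m\le C\,\bS:\bD\vv$.
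\end{proof}

\subsection{The renormalized inequality}\label{sec:key}

\begin{lemma}\label{lem:key}
For $\alpha\in[1/3,1]$ and all $\tau\ge\sigma\ge0$,
\begin{equation}\label{key}
F_\alpha(\tau)+c\int_\sigma^\tau\|u\|_6^2\dd t\le
F_\alpha(\sigma)+C\int_\sigma^\tau N^{1-\alpha}\cD\dd t .
\end{equation}
\end{lemma}

\begin{proof}
The function $s\mapsto\ln\G(e^s)$ has a continuous derivative bounded by $\kmax/\kmin$. So
$\ell:=\ln w$ is a Lipschitz function of $(\eta,\etah)$ vanishing for $\eta=\etah$. For almost
every time, therefore, $\ell\in W^{1,2}_0(\Omega)$, and differentiation gives
\begin{equation}\label{flux}
\frac\thet w\,\kappa(\thet)\nabla\eta=g\nabla\ell+\nabla g .
\end{equation}
Let $k>\max\{1,\tmax\}$. The function \eqref{test} is $z=z_1-z_2$, where
\begin{align*}
z_1&:=\min\{\thet,k\}=\exp\big(\eta-(\eta-\ln k)_+\big),\\
z_2&:=\frac\thet w\min\{w,k\}^{1-\alpha}=\exp\big(\eta-\alpha\ell-(1-\alpha)(\ell-\ln k)_+\big).
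\end{align*}
Both exponents are Lipschitz in $(\eta,\etah)$ and, by \eqref{compare}, bounded above. Also
$z_1=z_2$ when $\eta=\etah$. Hence $z=\psi_k(\eta,\etah)$ with $\psi_k$ admissible in
Lemma~\ref{lem:chain}. From the exponential form we read off
\[
\nabla z_1-z_1\nabla\eta=-k\nabla(\eta-\ln k)_+,\qquad
\nabla z_2-z_2\nabla\eta=-\frac\thet w\,b\,\nabla\ell,\qquad
b:=\begin{cases}\alpha w^{1-\alpha}&\text{if }w\le k,\\ k^{1-\alpha}&\text{if }w>k.\end{cases}
\]
Using the orthogonality of $\vv$ to gradients for $z_1$, and \eqref{flux} for $z_2$, we arrive
at the identity
\begin{equation}\label{identity}
\cB(z)+k\int_{\{\thet>k\}}\kappa(\thet)|\nabla\eta|^2\dd x
=\int_\Omega b\,\Big(g\nabla\ell+\nabla g-\frac\thet w\,\vv\Big)\cdot\nabla\ell\dd x=:J .
\end{equation}

Since $b$ is a bounded, piecewise continuous function of $\ell$, the field $b\nabla\ell$ is the
gradient of a function in $W^{1,2}_0(\Omega)$. The term of $J$ containing
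$\nabla g=\kappa(\thetah)\nabla\thetah$ thus vanishes by \eqref{steady}. Young's inequality and
\eqref{compare} give
\[
J\ge c\int_\Omega b\,|\nabla\ell|^2\dd x-C\int_\Omega b\,|\vv|^2\dd x .
\]
The function $u_k:=\min\{w,k\}^{\frac{1-\alpha}2}-1\in W^{1,2}_0(\Omega)$ satisfies
$|\nabla u_k|^2\le b|\nabla\ell|^2$, because $(1-\alpha)^2/4\le\alpha$. Furthermore,
$b\le w^{1-\alpha}$ and $2/\alpha\le6$. By the Sobolev and H\"older inequalities and
\eqref{korn},
\begin{equation}\label{J}
J\ge c\|u_k\|_6^2-CN^{1-\alpha}\|\vv\|_{2/\alpha}^2\ge c\|u_k\|_6^2-CN^{1-\alpha}\cD .
\end{equation}
We insert \eqref{identity} and \eqref{J} into \eqref{chain}. As $z\le\thet$ and
$N\ge|\Omega|$, the result is
\[
\int_\Omega\int_{\eta(\sigma)}^{\eta(\tau)}\psi_k(s,\etah)\dd s\dd x
+c\int_\sigma^\tau\|u_k\|_6^2\dd t
\le C\int_\sigma^\tau N^{1-\alpha}\cD\dd t
+\kmax\,k\int_\sigma^\tau\!\!\int_{\{\thet>k\}}|\nabla\eta|^2\dd x\dd t ,
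\]
with $c$ and $C$ independent of $k$.

Now let $k\to\infty$. The last term tends to zero by \eqref{tail}, and $|u_k|$ increases to
$|u|$. Finally, $\psi_k(s,\etah)\to\frac{\mathrm d}{\mathrm ds}f_\alpha(e^s,\thetah)$ pointwise,
and $|\psi_k(s,\etah)|\le C(1+e^s)$ by \eqref{compare}. Since $\eta$ and $\thet$ are integrable
at the times $\sigma$ and $\tau$, the first term tends to $F_\alpha(\tau)-F_\alpha(\sigma)$ by
dominated convergence.
\end{proof}

\subsection{Exponential decay -- end of the proof}\label{sec:end}
We use Lemma~\ref{lem:key} twice. First take $\alpha=1$ and $\sigma=0$. The assumption
$\thet_0\ge\tmin$ gives $F_1(0)\le C(1+\|\thet_0\|_1)$. Hence \eqref{algebra}, \eqref{key} and
\eqref{kinetic} imply
\[
N(\tau)\le C\big(1+F_1(\tau)\big)\le C\big(1+F_1(0)+\|\vv_0\|_2^2\big)\le C(1+R)
\qquad\text{for all }\tau\ge0 .
\]

Next take $\alpha\in[1/3,2/3]$. Then $2/(1-\alpha)\le6$, and by \eqref{algebra} and H\"older's
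inequality
\[
F_\alpha\le CN^\alpha\|u\|_{2/(1-\alpha)}^2\le C(1+R)^\alpha\|u\|_6^2 .
\]
So \eqref{key} yields, with $K=c(1+R)^{-\alpha}$ and $M=C(1+R)^{1-\alpha}$,
\[
F_\alpha(\tau)+K\int_\sigma^\tau F_\alpha\dd t\le F_\alpha(\sigma)+M\int_\sigma^\tau\cD\dd t .
\]
We add $\beta$ times \eqref{kinetic}. The condition on $\beta$ means
$2\beta-M\ge2\beta\lambda/\mu$, so $(2\beta-M)\cD\ge\lambda\beta\|\vv\|_2^2$ by \eqref{korn}.
As $\lambda<K$, the function $Y:=\beta\|\vv\|_2^2+F_\alpha=\int_\Omega L_\beta\dd x$ satisfies
\[
Y(\tau)+\lambda\int_\sigma^\tau Y\dd t\le Y(\sigma)\qquad\text{for all }\tau\ge\sigma\ge0 .
\]
In particular $Y$ is nonincreasing, and therefore
$(1+\lambda(\tau-\sigma))Y(\tau)\le Y(\sigma)$. Applying this on $n$ equal subintervals of
$[\sigma,\tau]$ and letting $n\to\infty$ proves \eqref{decay-L}. \qed

\appendix
\section{Dependence of the rate on the data}\label{app}

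This remark is not part of the proof. It shows that \eqref{decay-L} cannot hold with one
$\lambda>0$ for all $R$. Let $\kappa\equiv1$ and $\thetah\equiv\tmin=1$. Let $y$ solve the heat
equation with zero boundary values and a nonzero initial value $0\le y_0\in C_0^\infty(\Omega)$.
For each $n\in\mathbb N$, the pair $(\mathbf 0,1+ny)$ is a bounded proper solution, and
$n^{-1}L_\beta(\mathbf 0,1+ny,1)$ increases to $y$ as $n\to\infty$. A rate independent of $n$
would give $\int_\Omega y(\tau)\dd x\le e^{-\lambda\tau}\int_\Omega y_0\dd x$ for all $\tau>0$.
This is impossible, because the derivative of $\int_\Omega y\dd x$ at time zero is
$\int_\Omega\Delta y_0\dd x=0$.

\end{document}
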